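\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{{:}\,#1\,{:}}
\newcommand{\bZ}{\mathbf Z}

\begin{document}

\title[Schr\"odinger equations with space-time white noise]{Nonlinear Schr\"odinger equations of arbitrarily high degree driven by space-time white noise of finite intensity}
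\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove local well-posedness of the Wick ordered nonlinear Schr\"odinger equation on the real line with additive space-time white noise of finite total intensity. The nonlinearity is any polynomial whose monomials have degree at least five, so all odd mass-critical and mass-supercritical powers are included, with either sign. The noise is not smoothed, the nonlinearity is not cut off, and the initial data range over the whole subcritical Sobolev scale. The solution is the limit of the solutions of the mollified equations. We also show that if the intensity decays like $|x|^{-\gamma}$ with $\gamma<1-3/p$, then no counterterm of lower degree makes the first Picard iterate of $|u|^{p-1}u$ converge.

\medskip\noindent\textbf{Keywords:} Nonlinear Schr\"odinger equation, space-time white noise, Wick renormalization, local smoothing, random operator estimate.

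\smallskip\noindent\textbf{AMS Subject Classification.} 60H15; 60H17; 35Q55; 35R60
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the stochastic nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{snls}
\ii\partial_tu+\partial_x^2u=F(u)+\dot W,\qquad u(0)=u_0,\qquad t>0,\ x\in\R,
\end{equation}
where $F(u)=\sum_{5\le j+k\le p}\lambda_{jk}u^j\bar u^k$ with $\lambda_{jk}\in\mathbb C$, and $\dot W$ is a Gaussian space-time white noise whose intensity is a finite measure $\mu$ on $\R$. The main example is $F(u)=\pm|u|^{p-1}u$ with $p=5,7,9,\dots$, and $\dot W$ equal to a standard space-time white noise multiplied by a function $\chi\in L^2(\R)$, such as the indicator of a bounded interval.

Additive noise in NLS describes random sources, for instance spontaneous emission in an optical line, and it is usually taken to be white in both variables. The rigorous theory for high powers, however, requires a Wiener process with values in a space of functions. De Bouard and Debussche \cite{dBD} solved the equation in $H^1$; see Millet and Roudenko \cite{MR} for recent results on the critical and supercritical focusing cases. Oh, Pocovnicu and Wang \cite{OPW} went below the scaling regularity, with a Wiener process that still takes values in $L^2$. With white noise, the one-dimensional critical and supercritical equations were simulated by Debussche and Di Menza \cite{DDM} and by Millet, Roudenko and Yang \cite{MRY}, using finite-dimensional approximations of the noise on a bounded interval. Whether such equations have solutions once the regularization is removed has, to our knowledge, remained open for every $p\ge5$, even for compactly supported noise. For the Korteweg--de Vries equation, localized white noise was handled already in \cite{dBDT}.

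The known results with distribution-valued forcing concern low degrees. Forlano, Oh and Wang \cite{FOW} solved a renormalized cubic equation on the circle when the white noise is smoothed by an arbitrarily small fraction of a derivative, and explained that white noise itself is critical there. White noise initial data for the same integrable equation are the subject of the recent preprint \cite{WN}. Quadratic equations with fractional noise were renormalized by Deya, Schaeffer and Thomann \cite{DST} on $\R^d$ and by Deya, Fukuizumi and Thomann \cite{DFT} on the circle. For Gaussian initial data on tori, Deng, Nahmod and Yue \cite{DNY} treated odd degrees $p$ at regularities above the probabilistic scaling exponent $-1/(p-1)$. The linear part of \eqref{snls} does not even belong to $H^{-1/2}(\R)$, which is well below that exponent when $p\ge5$.

We construct solutions for all $p\ge5$ and all finite $\mu$. The reason this is possible is that a wave of frequency $M$ leaves its source with speed of order $M$. The part of the linear solution at that frequency has mass of order $M$, but it is spread over a length $M$ and has amplitude of order one. Hence the pointwise variance diverges only logarithmically, and Wick powers exist. We subtract the linear solution, as Bourgain \cite{B} and Da Prato and Debussche \cite{DPD} did, and we use its non-constant covariance for the Wick ordering, as in \cite{GKO,DST}. We estimate a whole trajectory as one random element of a space-time Banach space, which is the technique behind the stochastic Strichartz estimates of \cite{BM,BLZ}. Here it is applied to Wick powers, and one of the norms is an operator norm; random operator bounds of this general kind go back to \cite{B}, see also \cite{DNY,DFT}. The main new estimate is Proposition \ref{prop-op}. It says that a Wick power of degree at least four, acting by multiplication between Bourgain spaces, gains almost half a derivative.

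The closest earlier work is \cite{DST}, which also relies on local smoothing. There the nonlinearity is quadratic, the noise is smoother than white, and a spatial cutoff is placed in front of the nonlinearity. Here the degree is arbitrarily high, the noise is white, and the nonlinearity acts on the whole line, so that the radiation keeps interacting with itself however far it has travelled.

To state the results, let $S(t)=e^{\ii t\partial_x^2}$. Fix a Schwartz function $\rho$ with $\int\rho=1$, let $\rho_\eps=\eps^{-1}\rho(\cdot/\eps)$, and put
\[
\Psi(t)=-\ii\int_0^tS(t-r)\dd W(r),\qquad \Psi_\eps=\rho_\eps*\Psi,\qquad \Psi_0=\Psi,
\]
where convolutions are in $x$. For a centered complex-valued Gaussian variable $g$, define polynomials $H_{j,k}(u;g)$, which depend only on the law of $g$, by
\begin{equation}\label{hermite}
\sum_{j,k\ge0}\frac{a^jc^k}{j!\,k!}H_{j,k}(u;g)=\exp\Big(au+c\bar u-\tfrac12\E(ag+c\bar g)^2\Big).
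\end{equation}
The mollified, Wick ordered equation is
\begin{equation}\label{moll}
\ii\partial_tu_\eps+\partial_x^2u_\eps=\sum_{j,k}\lambda_{jk}H_{j,k}\big(u_\eps;\Psi_\eps(t,x)\big)+\rho_\eps*\dot W,\qquad u_\eps(0)=u_0.
\end{equation}
For complex noise and $F(u)=|u|^4u$, the nonlinearity is $|u|^4u-6\sigma_\eps|u|^2u+6\sigma_\eps^2u$ with the deterministic function $\sigma_\eps(t,x)=\E|\Psi_\eps(t,x)|^2$. By $u_\eps$ we mean the maximal solution that is continuous in $H^s$ and locally in $L^{p-1}_tL^\infty_x$, and $\tau_\eps$ is its lifespan.

\begin{theorem}\label{main}
Let $p\ge5$, $\frac12-\frac2{p-1}<s<\frac12$ and $u_0\in H^s(\R)$. Let $W$ be a real or complex white noise of finite intensity $\mu$, as in Assumption \ref{ass}. There are a stopping time $\tau>0$ and an adapted process $u=\Psi+v$ with $v\in C([0,\tau);H^s(\R))$, both independent of $\rho$, with the following properties.
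\begin{enumerate}
\item $u$ is the unique maximal solution of the Wick ordered equation \eqref{snls} in the sense of Definition \ref{def}. On $\{\tau<\infty\}$ we have $\|v(t)\|_{H^s}\to\infty$ as $t\uparrow\tau$.
\item For all $T,\delta>0$,
\[
\lim_{\eps\to0}\PP\Big(\tau>T,\ \tau_\eps>T,\ \sup_{t\le T}\|u_\eps(t)-\Psi_\eps(t)-v(t)\|_{H^s}\le\delta\Big)=\PP(\tau>T).
\]
In particular, on $\{\tau>T\}$, $u_\eps\to u$ in probability in $C([0,T];H^{-1/2-\delta}(\R))$.
\item If the solution without noise has lifespan greater than $T$, then $\PP(\tau\le T)\le Ce^{-c/\mu(\R)}$, where $c,C>0$ depend only on $F,u_0,s,T$.
\end{enumerate}
\end{theorem}

Part (3) applies for every $T$ if $F(u)=|u|^{p-1}u$ and $u_0\in H^1$. The second result concerns the hypothesis on $\mu$. We write $\jb x=(1+x^2)^{1/2}$.

\begin{theorem}\label{div}
Let $p\ge5$ be odd, and let $W$ be a complex white noise of intensity $\jb x^{-\gamma}\dd x$ with $0\le\gamma<1-\frac3p$. Let $Q_\eps(t,x,u)$ be any polynomials in $u,\bar u$ of degree less than $p$, with deterministic locally bounded coefficients. Then for every nonzero $\phi\in C_c^\infty((0,\infty)\times\R)$,
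\[
\Big|\iint\big(|\Psi_\eps|^{p-1}\Psi_\eps-Q_\eps(t,x,\Psi_\eps)\big)\phi\dd x\dd t\Big|\to\infty\quad\text{in probability as }\eps\to0.
\]
\end{theorem}

Thus the first Picard iterate does not exist for homogeneous white noise when $p\ge5$. Among the intensities $\jb x^{-\gamma}$, every $\gamma>1$ works for all degrees, while every $\gamma<1$ fails in this sense for all large odd degrees. We do not determine the threshold for a fixed degree, we do not treat monomials of degree less than five, and we do not prove almost sure global existence.

Section 2 fixes the setting and contains the estimates for the Wick powers. Section 3 solves the equation for $v$ by a deterministic argument. Both theorems are proved in Section 4.

\section{Notations and space-time estimates}

\begin{assumption}\label{ass}
$\mu$ is a finite positive Borel measure on $\R$. The noise $W$ is a centered Gaussian family, complex linear in $f\in L^2(\dd t\,\mu(\mathrm dx))$, with $\E W(f)\overline{W(g)}=\iint f\bar g\dd t\,\mu(\mathrm dx)$. It is either \emph{real}, that is $W(\bar f)=\overline{W(f)}$, or \emph{complex}, that is $\E W(f)W(g)=0$. Its augmented filtration is $(\mathcal F_t)$.
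\end{assumption}

\begin{remark}
(1) The measure may be singular. The case $\mu=\delta_0$ is a point source. For even data it corresponds formally to white noise Neumann data on the half-line.

(2) $S(-t)\Psi(t)$ is a Wiener process in $H^{-1/2-\delta}$ for every $\delta>0$. So $\Psi$ is continuous in that space, $\Psi_\eps\to\Psi$ there locally uniformly in time, and $\Psi_\eps$ is continuous in $H^1$ for $\eps>0$.

(3) If $\mu\ne0$ and $t>0$, then $\E\|\Psi(t)\|_{H^{-1/2}}^2=\infty$. Also $\liminf_\eps\sigma_\eps(t,x)\ge\mu(\R)\int_0^t(4\pi r)^{-1}\dd r=\infty$ for every $x$, by Fatou's lemma. By Fernique's theorem, $\Psi(t)$ is almost surely neither in $H^{-1/2}(\R)$ nor square integrable on any interval. The same then holds for $u(t)$ on $\{\tau>t\}$.
\end{remark}

Put $s_c=\frac12-\frac2{p-1}\ge0$ and fix $s\in(s_c,\frac12)$ and $T>0$. Let $\kappa>0$ satisfy $8\kappa<\frac12-s$; one more smallness condition, depending only on $s$ and $p$, appears in Proposition \ref{prop-multi}. Set
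\[
b=\tfrac12+\tfrac\kappa2,\qquad \beta=\tfrac12-\kappa,\qquad q=8/\kappa.
\]
Let $\varphi$ be smooth and even, with $1_{[-1,1]}\le\varphi\le1_{[-2,2]}$. For $M\in\{1,2,4,\dots\}$ let $P_{\le M}$ be the spatial Fourier multiplier $\varphi(\xi/M)$, and let $P_M=P_{\le M}-P_{\le M/2}$, with $P_{\le1/2}=0$. We write $z=(t,x)$, and $\tilde v$ stands for either $v$ or $\bar v$. Implicit constants may depend on $p,s,\kappa,T,\rho$ and an upper bound for $\mu(\R)$, but not on $\eps$ or on dyadic parameters. The notation $A\lessapprox B$ means $A\lesssim(\log 2M)^CB$.

The Bourgain space $X^{s,b}$ has the norm $\|\jb\xi^s\jb{\omega+\xi^2}^b\hat v(\omega,\xi)\|_{L^2}$, and $X^{s,b}(J)$ is the space of restrictions to a time interval $J$. The following facts are standard; see \cite[Sections 2.3 and 2.6]{T} for (1) and for the transfer of estimates from free waves to $X^{0,b}$, \cite{KPV} for (2), \cite{OT} for (3), and \cite[Lemma 2.1]{GTV} for (4).

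\begin{proposition}\label{prop-det}
\begin{enumerate}
\item $X^{s,b}\subset C_b(\R;H^s)$, and $\|v\|_{L^4_tL^\infty_x}+\|v\|_{L^6_{t,x}}\lesssim\|v\|_{X^{0,b}}$.
\item $\|P_Nv\|_{L^\infty_xL^2_t}\lesssim N^{-1/2}\|P_Nv\|_{X^{0,b}}$ for $N\ge2$.
\item $\|P_Nv\,P_{N'}w\|_{L^2_{t,x}}\lesssim N^{-1/2}\|P_Nv\|_{X^{0,b}}\|P_{N'}w\|_{X^{0,b}}$ for $N'\le N/8$.
\item If $J=[t_0,t_1]$ and $|J|\le1$, then
\[
\Big\|S(t-t_0)v_0+\int_{t_0}^tS(t-r)f(r)\dd r\Big\|_{X^{s,b}(J)}\lesssim\|v_0\|_{H^s}+|J|^{\kappa/2}\|f\|_{X^{s,-\beta}(J)}.
\]
\end{enumerate}
\end{proposition}

From (1), (2) and the inequalities of Bernstein and H\"older,
\begin{align}
\|P_Nv\|_{L^r_tL^\infty_x}&\lesssim N^{\frac12-\frac2r-s}\|v\|_{X^{s,b}},\qquad 4\le r\le\infty,\label{str}\\
\|P_Nv\|_{L^{12}_xL^3_t}&\lesssim N^{-\frac14-s}\|v\|_{X^{s,b}},\qquad N\ge2.\label{smooth}
\end{align}
In particular $X^{s,b}\subset L^{p-1}_tL^\infty_x$.

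For a tempered distribution $Z$ supported in $[0,T]\times\R$ and $n\ge1$, define
\begin{gather*}
\|Z\|_{\mathcal B}=\sup_D D^{-\kappa}\|P_DZ\|_{L^q_tL^\infty_x},\qquad
\|Z\|_{\mathcal M}=\sup\big\{\|Z\tilde v\|_{X^{s,-\beta}}:v\in\mathcal S(\R^2),\ \|v\|_{X^{s,b}}\le1\big\},\\
\|Z\|_{(n)}=\begin{cases}\|Z\|_{\mathcal B},&n\le3,\\ \|Z\|_{\mathcal B}+\|Z\|_{X^{s,-\beta}}+\|Z\|_{\mathcal M},&n\ge4.\end{cases}
\end{gather*}
The families $\bZ=(Z_{j,k})_{1\le j+k\le p}$ with $\|\bZ\|=\sum\|Z_{j,k}\|_{(j+k)}<\infty$ form a Banach space. Let $\mathcal Z_T$ be the closure in it of the families of bounded functions.

We use the following Gaussian facts \cite{J}. The Wick product $\wick{g_1\cdots g_n}$ of centered jointly Gaussian variables is multilinear, belongs to the $n$-th Wiener chaos, and $\wick{g^j\bar g^k}=H_{j,k}(g;g)$. By Wick's theorem, the expectation of a product of Wick products is a sum of products of covariances, taken over all pairings of the factors that join no two factors of the same Wick product. Finally, an element $Y$ of the $n$-th chaos, scalar or Banach space valued, satisfies
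\begin{equation}\label{hyper}
\|Y\|_{L^r(\Omega)}\le(r-1)^{n/2}\|Y\|_{L^2(\Omega)},\qquad r\ge2.
\end{equation}

We begin with the covariance of the linear solution. Call $m\in C^1(\R)$ a \emph{symbol at scale $M$} if it is supported in $[-2M,2M]$ and $\|m'\|_{L^1}\lesssim1$. Call it \emph{high} if, in addition, either $M=1$ or $m$ vanishes on $[-M/2,M/2]$. Put
\[
G_m(t,x)=\frac1{2\pi}\int m(\xi)e^{\ii x\xi-\ii t\xi^2}\dd\xi,\qquad
\Psi_m(t,x)=-\ii\int_0^t\!\!\int G_m(t-r,x-y)\,W(\mathrm dr,\mathrm dy).
\]
The fields $P_{\le M}\Psi_\eps$, $P_{\le M/2}\Psi_\eps$ and $P_M\Psi_\eps$ are of this form, uniformly in $\eps\in[0,1]$, and the last one has a high symbol. Each $\Psi_m$ is continuous in $H^1$, hence bounded on $[0,T]\times\R$. Its variance $\E|\Psi_m(t,x)|^2$ is nondecreasing in $t$, and Plancherel's theorem gives
\begin{equation}\label{mass}
\int\E|\Psi_m(T,x)|^2\dd x=\frac{T\mu(\R)}{2\pi}\|m\|_{L^2}^2\lesssim M.
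\end{equation}

\begin{lemma}\label{lem-cov}
Let $m_1,m_2$ be symbols at scale $M$, let $t_1,t_2\in[0,T]$, and let $C(z_1,z_2)=\E\tilde\Psi_{m_1}(z_1)\tilde\Psi_{m_2}(z_2)$. Then
\begin{equation}\label{cov1}
\|C\|_{L^\infty_{x_1,x_2}}+\|C\|_{L^2_{x_1,x_2}}\lessapprox1.
\end{equation}
If $m_1$ is high, then, with $d_M(t)=\jb{M^2t}^{-1/2}$,
\begin{align}
\|C\|_{L^\infty_{x_1}L^2_{x_2}}&\lessapprox M^{-1/2},\label{cov2}\\
\|C\|_{L^\infty_{x_1,x_2}}&\lessapprox d_M(t_1-t_2).\label{cov3}
\end{align}
\end{lemma}

\begin{proof}
Up to sign and conjugation, $C$ is either zero or one of the functions $\int c_\pm(x_1-y,x_2-y)\,\mu(\mathrm dy)$, where
\[
c_\pm(x_1,x_2)=\frac1{4\pi^2}\iint m_1(\xi)\tilde m_2(\eta)\,e^{\ii(x_1\xi-t_1\xi^2)\pm\ii(x_2\eta-t_2\eta^2)}\int_0^{t_1\wedge t_2}e^{\ii r(\xi^2\pm\eta^2)}\dd r\dd\xi\dd\eta.
\]
By Minkowski's inequality it suffices to estimate $c_\pm$. For both signs the integral in $r$ is $O(\jb{\xi^2-\eta^2}^{-1})$. In the coordinates $\xi-\eta$ and $\xi+\eta$ one finds
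\[
\iint_{|\xi|,|\eta|\le2M}\jb{\xi^2-\eta^2}^{-1}\dd\xi\dd\eta\lesssim(\log2M)^2.
\]
This and Plancherel's theorem give \eqref{cov1}. If $m_1$ is high, then
$\sup_\eta\int|m_1(\xi)|\jb{\xi^2-\eta^2}^{-1}\dd\xi\lessapprox M^{-1}$,
and Plancherel's theorem in $\eta\in[-2M,2M]$ gives \eqref{cov2}.

For \eqref{cov3} we may assume $M\ge2$. If $B\in C^1$ is supported in $[-2M,2M]$, then van der Corput's lemma and the trivial bound give
\begin{equation}\label{vdc}
\Big|\int B(\xi)e^{\ii(a\xi^2+a'\xi)}\dd\xi\Big|\lesssim M\,d_M(a)\,\|B'\|_{L^1},\qquad a,a'\in\R.
\end{equation}
In $c_+$ we carry out the integration in $r$. This produces two terms with amplitude $m_1(\xi)\tilde m_2(\eta)/(\xi^2+\eta^2)$ and quadratic phase $-(t_1-r)\xi^2-(t_2-r)\eta^2$, where $r\in\{0,t_1\wedge t_2\}$. The amplitude has variation $O(M^{-2})$ in each variable, and one of $t_1-r$, $t_2-r$ is at least $|t_1-t_2|$. We apply \eqref{vdc} in the corresponding variable and integrate trivially in the other one.

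In $c_-$ we split the amplitude by means of $\varphi(8(\xi+\eta)/M)$. Since $|\xi|\ge M/2$, one piece is supported where $|\xi+\eta|\ge M/8$ and the other where $|\xi-\eta|\ge M/8$. The substitution $\eta\mapsto-\eta$ turns the second piece into one of the first kind, so we consider only the first. Put $\eta=\xi-\zeta$ and fix $|\zeta|\le4M$. The amplitude $B(\xi)$ has variation $O(1)$ and is supported where $|2\xi-\zeta|\ge M/8$. The function $\xi^2-\eta^2=\zeta(2\xi-\zeta)$ is affine in $\xi$, so the coefficient of $\xi^2$ in the phase is $t_2-t_1$ for every $r$.

We can now use \eqref{vdc} in two ways. We may apply it for each fixed $r$. Or we may first integrate in $r$, which replaces $B$ by $B/(\zeta(2\xi-\zeta))$, a function of variation $O((M|\zeta|)^{-1})$. Therefore this piece is bounded by a constant times
\[
M\,d_M(t_1-t_2)\int_{|\zeta|\le4M}\min\Big(1,\frac1{M|\zeta|}\Big)\dd\zeta\lessapprox d_M(t_1-t_2).\qedhere
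\]
\end{proof}

Fix $j,k$ with $1\le n=j+k\le p$. For $\eps\in[0,1]$ define
\[
Y=Y^M_\eps=1_{[0,T]}(t)\Big(\wick{(P_{\le M}\Psi_\eps)^j(\overline{P_{\le M}\Psi_\eps})^k}-\wick{(P_{\le M/2}\Psi_\eps)^j(\overline{P_{\le M/2}\Psi_\eps})^k}\Big).
\]
By multilinearity, $Y$ is a sum of $n$ Wick products of $n$ fields $\tilde\Psi_m$ at scale $M$. Each product has a factor $\widetilde{P_M\Psi_\eps}$, which we call its \emph{high factor}. Writing out the Wick products in terms of fields and covariances shows that $Y$ is bounded and has spatial frequencies in $[-2nM,2nM]$. By Wick's theorem, \eqref{mass} and \eqref{cov1}, the function $V(x)=\sup_t\E|Y(t,x)|^2$ satisfies
\begin{equation}\label{var}
\|V\|_{L^\infty}\lessapprox1,\qquad\|V\|_{L^1}\lessapprox M.
\end{equation}

\begin{proposition}\label{prop-B}
For $1\le n\le p$ we have $\|Y\|_{L^2(\Omega;\mathcal B)}\lesssim M^{-\kappa/2}$ and $\|Y\|_{L^2(\Omega;L^{12/5}_xL^6_t)}\lessapprox M^{5/12}$.
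\end{proposition}

\begin{proof}
Only $D\lesssim M$ contribute to the first norm. In each pairing for $\E Y(t,x_1)\bar Y(t,x_2)$, use \eqref{cov2} for the covariance that contains the high factor at $x_1$, and the $L^\infty$ bound in \eqref{cov1} for the others. The kernel of $P_D$ has $L^1$ norm $O(1)$ and $L^2$ norm $O(D^{1/2})$. Hence $\E|P_DY(z)|^2\lessapprox(D/M)^{1/2}$. Also $\int\E|P_DY|^2\dd x\lessapprox M$ by \eqref{var}. Thus \eqref{hyper} gives
\[
\E\|P_DY\|_{L^q_{t,x}}^q\lesssim\iint\big(\E|P_DY|^2\big)^{q/2}\dd x\dd t\lessapprox M(D/M)^{(q-2)/4}.
\]
By Bernstein's inequality,
\[
D^{-\kappa}\|P_DY\|_{L^q(\Omega;L^q_tL^\infty_x)}\lessapprox D^{-\kappa}M^{2/q}(D/M)^{1/8}\lesssim M^{-3\kappa/4}.
\]
Summation over $D$ proves the first bound. The second follows from Jensen's inequality, \eqref{hyper} and \eqref{var}:
\[
\E\|Y\|^{12/5}_{L^{12/5}_xL^6_t}\le\int\Big(\int_0^T\E|Y|^6\dd t\Big)^{2/5}\dd x\lesssim\int V^{6/5}\dd x\lessapprox M.\qedhere
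\]
\end{proof}

The next lemma is where the lower bound on the degree is used. For a two-element subset $e=\{i,l\}$ of $\{1,2,3,4\}$ we write $t_e=|t_i-t_l|$.

\begin{lemma}\label{lem-four}
If $n\ge4$, then
\begin{align}
\int_{\R^2}\big|\E\,\bar Y(z_1)Y(z_2)\big|\dd x_1\dd x_2&\lessapprox d_M(t_1-t_2),\label{two}\\
\int_{\R^4}\big|\E\,\bar Y(z_1)Y(z_2)\bar Y(z_3)Y(z_4)\big|\dd x_1\cdots\mathrm dx_4&\lessapprox\sum_{e\ne e'}d_M(t_e)\,d_M(t_{e'}).\label{four}
\end{align}
\end{lemma}

\begin{proof}
It suffices to consider one pairing. In \eqref{two} it is a product of $n$ covariances. We use \eqref{cov3} for one that contains a high factor, the $L^2$ bound in \eqref{cov1} for two others, and the $L^\infty$ bound for the rest.

In \eqref{four} a pairing is a multigraph on $\{1,2,3,4\}$ without loops in which every vertex has degree $n$. Let $n_{il}$ be the number of edges between $i$ and $l$. Comparing the total degree of $\{1,2\}$ with that of $\{3,4\}$ gives $n_{12}=n_{34}$. Likewise $n_{13}=n_{24}$ and $n_{14}=n_{23}$. So the edges can be partitioned into $n$ perfect matchings.

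Select the edge that contains the high factor at vertex $1$. Then choose a vertex not on this edge, and select the edge that contains the high factor at that vertex. The two selected edges join different pairs $e\ne e'$, and we estimate them by \eqref{cov3}. They belong to at most two matchings. As $n\ge4$, there are two further matchings. For each of these, the product of its two covariances has norm $\lessapprox1$ in $L^2(\R^4)$, by \eqref{cov1}. We apply the Cauchy--Schwarz inequality to these two products and bound all remaining covariances in $L^\infty$.
\end{proof}

\begin{proposition}\label{prop-op}
If $n\ge4$, then
\[
\|Y\|_{L^2(\Omega;X^{s,-\beta})}+\|Y\|_{L^2(\Omega;\mathcal M)}\lessapprox M^{s-\frac12+8\kappa}+M^{-\frac1{12}}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1.} Put $L=4pM^2$. Let $\mathcal K_\pm$ be the nonnegative operators on $L^2(\R^2)$ with symbols $\varphi(\xi/L)^2\jb{\omega\pm\xi^2}^{-2\beta}$. Their convolution kernels are
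\[
K_\pm(t,x)=g(t)\,\big(S(\pm t)f_L\big)(x),
\]
where $\hat f_L=\varphi(\cdot/L)^2$ and $g$ is the Bessel kernel of order $2\beta$, so that $|g(t)|\lesssim|t|^{-2\kappa}e^{-|t|/2}$. Thus $K_\pm\in L^1(\R^2)$. By the dispersive estimate,
\[
|K_\pm(t,x)|\lesssim h(t):=|t|^{-2\kappa}\min(L,|t|^{-1/2}).
\]
A direct computation gives
\begin{equation}\label{l2}
\|h\|_{L^2(\R)}\lesssim L^{4\kappa}\lesssim M^{8\kappa},\qquad\|d_M\|_{L^2(-T,T)}\lessapprox M^{-1}.
\end{equation}
By the frequency support of $Y$ and by \eqref{two},
\[
\E\|Y\|_{X^{s,-\beta}}^2\lesssim M^{2s}\,\E\langle\mathcal K_+Y,Y\rangle\lessapprox M^{2s}\int_{-T}^Th(t)\,d_M(t)\dd t\lessapprox M^{2s-1+8\kappa}.
\]

\emph{Step 2.} We estimate the norm on $L^2(\R^2)$ of $\mathcal T_\pm=\mathcal K_+^{1/2}Y\mathcal K_\pm^{1/2}$. The operator $R=\bar Y\mathcal K_+Y$ has Hilbert--Schmidt norm at most $C\|h\|_{L^2}\|Y\|^2_{L^4_tL^2_x}$, which lies in $L^2(\Omega)$. Since $\mathcal T_\pm^*\mathcal T_\pm=\mathcal K_\pm^{1/2}R\,\mathcal K_\pm^{1/2}$,
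\begin{multline*}
\|\mathcal T_\pm\|^4\le\operatorname{tr}(R\mathcal K_\pm R\mathcal K_\pm)\\
=\int\bar Y(z_1)Y(z_2)\bar Y(z_3)Y(z_4)\,K_+(z_1-z_2)K_\pm(z_2-z_3)K_+(z_3-z_4)K_\pm(z_4-z_1)\dd z_1\cdots\mathrm dz_4.
\end{multline*}
The integral of the absolute value is at most $\|K_\pm\|_{L^1}^2\|R\|_{HS}^2$, so we may take the expectation inside. Let $\mathcal C$ be the cycle with edges $\{1,2\},\{2,3\},\{3,4\},\{4,1\}$. By \eqref{four},
\[
\E\|\mathcal T_\pm\|^4\lessapprox\sum_{e\ne e'}\int_{[0,T]^4}d_M(t_e)\,d_M(t_{e'})\prod_{f\in\mathcal C}h(t_f)\dd t_1\cdots\mathrm dt_4.
\]
The graph on four vertices with the edges $e,e'$ has two components, and some edge $f_0\in\mathcal C$ joins them. Then $\{e,e',f_0\}$ and $\mathcal C\setminus\{f_0\}$ are both spanning trees. Split the integrand accordingly and apply the Cauchy--Schwarz inequality. Each of the two resulting integrals factorizes when we integrate over the leaves of the tree one at a time. By \eqref{l2},
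\begin{equation}\label{op}
\E\|\mathcal T_\pm\|^4\lessapprox\|d_M\|_{L^2(-T,T)}^2\|h\|_{L^2}^4\lessapprox M^{-2+32\kappa}.
\end{equation}

\emph{Step 3.} Let $v$ be a Schwartz function with $\|v\|_{X^{s,b}}\le1$. If $N\le M^2$, then $P_N\tilde v$ and $YP_N\tilde v$ have frequencies in $[-L,L]$. With the sign $+$ for $\tilde v=v$ and $-$ for $\tilde v=\bar v$, we get
\[
\|YP_N\tilde v\|_{X^{s,-\beta}}\lesssim(M+N)^s\|\mathcal T_\pm\|\,\|P_Nv\|_{X^{0,\beta}}\lesssim M^s\|\mathcal T_\pm\|.
\]
If $N>M^2$, then H\"older's inequality and \eqref{smooth} give
\[
\|YP_N\tilde v\|_{X^{s,-\beta}}\lesssim N^s\|YP_N\tilde v\|_{L^2_{t,x}}\lesssim N^{-1/4}\|Y\|_{L^{12/5}_xL^6_t}.
\]
Summing over $N$, we obtain
\[
\|Y\|_{\mathcal M}\lessapprox M^s\big(\|\mathcal T_+\|+\|\mathcal T_-\|\big)+M^{-1/2}\|Y\|_{L^{12/5}_xL^6_t}.
\]
It remains to use \eqref{op} and Proposition \ref{prop-B}.
\end{proof}

\begin{corollary}\label{cor}
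For $\eps>0$ let $\bZ^T_\eps=(1_{[0,T]}\wick{\Psi_\eps^j\bar\Psi_\eps^k})_{1\le j+k\le p}$. As $\eps\to0$, $\bZ_\eps^T$ converges in $L^2(\Omega;\mathcal Z_T)$ to an $\mathcal F_T$-measurable limit $\bZ^T$ that does not depend on $\rho$. Moreover, with $C$ independent of $\mu$ and $r$,
\begin{equation}\label{mom}
\|\bZ^T\|_{L^r(\Omega;\mathcal Z_T)}\le C\sum_{n=1}^p\big(r\mu(\R)\big)^{n/2},\qquad r\ge2.
\end{equation}
\end{corollary}

\begin{proof}
On functions supported in $[0,T]\times\R$ with frequencies in $[-2pM,2pM]$, Bernstein's inequality gives $\|Y\|_{(n)}\le C_M\|Y\|_{L^2\cap L^q(\R^2)}$. For the $\mathcal M$ norm use $\|Y\tilde v\|_{L^2_tH^s}\lesssim\|Y\|_{L^2_tW^{1,\infty}}\|v\|_{L^\infty_tH^s}$. In particular each $Y^M_\eps$ is strongly measurable.

Fix $M$. The difference $Y^M_\eps-Y^M_0$ is a sum of Wick products, each with a factor whose symbol contains $\hat\rho(\eps\xi)-1$ and so tends to zero uniformly on $[-2M,2M]$. The variance of that factor tends to zero in $L^1_x\cap L^\infty_x$. By \eqref{hyper}, $\E\|Y^M_\eps-Y^M_0\|_{(n)}^2\to0$.

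Propositions \ref{prop-B} and \ref{prop-op} give $\E\|Y^M_\eps\|_{(n)}^2\lesssim M^{-c}$ for some $c>0$, uniformly in $\eps\in[0,1]$. For $\eps>0$ the series $\sum_MY^M_\eps$ telescopes to the $(j,k)$ component of $\bZ^T_\eps$. This component therefore converges to $\sum_MY^M_0$, in which $\rho$ does not appear. The limit is homogeneous of degree $n/2$ in $\mu$, and all our bounds are uniform over probability measures. So \eqref{mom} follows from \eqref{hyper}.
\end{proof}

\section{The equation for the remainder}

By \eqref{hermite}, if $u_\eps=\Psi_\eps+v$, then the nonlinearity in \eqref{moll} equals $\mathcal N(\bZ_\eps^T,v)$ on $[0,T]$, where
\begin{equation}\label{N}
\mathcal N(\bZ,v)=\sum_{j,k}\lambda_{jk}\sum_{j'\le j,\ k'\le k}\binom j{j'}\binom k{k'}Z_{j',k'}\,v^{j-j'}\bar v^{k-k'},\qquad Z_{0,0}=1_{[0,T]}.
\end{equation}
Since $j+k\ge5$, the terms of degree at most one in $v$ have $j'+k'\ge4$, and they are controlled directly by the norm of $\mathcal Z_T$. The other terms need only the norm of $\mathcal B$.

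\begin{proposition}\label{prop-multi}
Let $\kappa$ be small enough, depending on $s$ and $p$. If $2\le\ell\le p$ and $Z$ is bounded and supported in $[0,T]\times\R$, then
\[
\|Z\,\tilde v_1\cdots\tilde v_\ell\|_{X^{s,-\beta}}\lesssim\|Z\|_{\mathcal B}\prod_{i=1}^\ell\|v_i\|_{X^{s,b}}.
\]
\end{proposition}

\begin{proof}
The product depends continuously on the $v_i$ as an element of $L^1_tL^2_x$, so we may take Schwartz functions with $\|v_i\|_{X^{s,b}}=1$. We argue by duality. For a Schwartz function $w$ and dyadic numbers $N_0,\dots,N_\ell$ put
\[
f_0=P_{N_0}w,\qquad f_i=P_{N_i}v_i,\qquad \Pi(w)=f_0f_1\cdots f_\ell.
\]
We relabel so that $N_1\ge\dots\ge N_\ell$, and set $N=\max(N_0,N_1)$. Time norms are taken over $[0,T]$. Let $a=\min(s-s_c,\frac12-s)$ and $c=a/(2p)$. We claim that
\begin{equation}\label{gain}
\|\Pi(w)\|_{L^1_{t,x}}\lesssim N^{-c}\|w\|_{X^{-s,b}}.
\end{equation}
To prove this, normalize $\|w\|_{X^{-s,b}}=1$.

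\emph{Case 1: $N_0<8N_1$ and $8N_2>N_1^{1/(2p)}$.} By \eqref{str},
\[
\|\Pi(w)\|_{L^1}\lesssim\|f_0\|_{L^\infty_tL^2_x}\|f_1\|_{L^\infty_tL^2_x}\prod_{i\ge2}\|f_i\|_{L^{p-1}_tL^\infty_x}\lesssim N_2^{s_c-s}\lesssim N^{-c}.
\]

\emph{Case 2: $N_0<8N_1$ and $8N_2\le N_1^{1/(2p)}$.} By Proposition \ref{prop-det}(3),
\[
\|\Pi(w)\|_{L^1}\le\|f_0\|_{L^2}\|f_1f_2\|_{L^2}\prod_{i\ge3}\|f_i\|_{L^\infty}\lesssim N_1^{-1/2}N_2^{p/2}\lesssim N^{-1/4}.
\]

\emph{Case 3: $N_0\ge8N_1$.} Now $\|f_0f_1\|_{L^2}\lesssim N_0^{s-1/2}N_1^{-s}$, and
\[
\|f_2\cdots f_\ell\|_{L^2}\lesssim\|f_2\|_{L^\infty_tL^2_x}\prod_{i\ge3}\|f_i\|_{L^{2(p-2)}_tL^\infty_x}\lesssim N_2^{-s}\prod_{i\ge3}N_i^{\frac12-s-\frac1{p-2}}.
\]
If the last exponent is not positive, the right side is at most $1$. Otherwise it is at most $N_2^{\frac12-(p-1)(s-s_c)}$. In both cases it is at most $N_1^{1/2-a}$. Hence $\|\Pi(w)\|_{L^1}\lesssim(N_1/N_0)^{1/2-s}N_1^{-a}\le N^{-a}$, and \eqref{gain} is proved.

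Bernstein's inequality also gives the crude bound
\[
\|\Pi(w)\|_{L^2_tL^1_x}\le\|f_0\|_{L^2}\|f_1\|_{L^\infty_tL^2_x}\prod_{i\ge2}\|f_i\|_{L^\infty}\lesssim N^p\|w\|_{X^{-s,0}}.
\]
We interpolate this with \eqref{gain}, giving it the weight $\theta=1-\beta/b=3\kappa/(1+\kappa)$. Since $\theta/2\ge1/q$, the result is
\[
\|\Pi(w)\|_{L^{q'}_tL^1_x}\lesssim N^{-c(1-\theta)+p\theta}\|w\|_{X^{-s,\beta}}.
\]
In $\iint Z\bar f_0\tilde f_1\cdots\tilde f_\ell$ we may replace $Z$ by $P_{\le CN}Z$, whose $L^q_tL^\infty_x$ norm is $O(N^\kappa\|Z\|_{\mathcal B})$. The number $c$ does not depend on $\kappa$, so we can require $\kappa-c(1-\theta)+p\theta<0$. The sum over all $N_0,\dots,N_\ell$ then converges.
\end{proof}

It follows that $\mathcal N$ extends uniquely from families of bounded functions to a continuous polynomial map
\begin{equation}\label{poly}
\mathcal N:\mathcal Z_T\times X^{s,b}\to X^{s,-\beta}.
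\end{equation}
In particular it is bounded and Lipschitz on bounded sets. The restriction of $\mathcal N(\bZ,v)$ to an open time interval depends only on the restriction of $v$ to that interval. Indeed this is clear for bounded $\bZ$ and is preserved under limits. So the equation
\begin{equation}\label{rem}
v(t)=S(t)u_0-\ii\int_0^tS(t-r)\mathcal N(\bZ,v)(r)\dd r
\end{equation}
makes sense in $X^{s,b}([0,T'])$ for $T'\le T$.

\begin{definition}\label{def}
Let $\tau>0$ be a stopping time. An adapted process $u=\Psi+v$ on $[0,\tau)$ is a \emph{solution of the Wick ordered equation} \eqref{snls} if, for every $T>0$, almost surely on $\{\tau>T\}$, the function $v$ belongs to $X^{s,b}([0,T])$ and satisfies \eqref{rem} with $\bZ=\bZ^T$. It is the \emph{unique maximal solution} if every solution is almost surely a restriction of it.
\end{definition}

\begin{proposition}\label{prop-fix}
Let $(u_0,\bZ)\in H^s\times\mathcal Z_T$.
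\begin{enumerate}
\item For each $T'\le T$, equation \eqref{rem} has at most one solution in $X^{s,b}([0,T'])$.
\item Either there is a solution on $[0,T]$, or there is $\tau\in(0,T]$ such that a solution exists on $[0,T']$ for all $T'<\tau$ and $\|v(t)\|_{H^s}\to\infty$ as $t\uparrow\tau$.
\item The set $\mathcal O_T$ of pairs for which there is a solution on $[0,T]$ is open. The solution map from $\mathcal O_T$ to $C([0,T];H^s)$ is continuous.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $J=[t_0,t_1]\subset[0,T]$ with $|J|\le1$. Let $\Gamma$ be the right side of \eqref{rem}, started at time $t_0$ from a datum $v_0$, and let $\Gamma'$ be the same map for $(v_0',\bZ')$. Suppose that $\bZ,\bZ'$ and $v,v'\in X^{s,b}(J)$ have norms at most $R$. Proposition \ref{prop-det}(4) and \eqref{poly} give
\begin{align*}
\|\Gamma v\|_{X^{s,b}(J)}&\le C\|v_0\|_{H^s}+C_R|J|^{\kappa/2},\\
\|\Gamma v-\Gamma'v'\|_{X^{s,b}(J)}&\le C\|v_0-v_0'\|_{H^s}+C_R|J|^{\kappa/2}\big(\|v-v'\|_{X^{s,b}(J)}+\|\bZ-\bZ'\|\big).
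\end{align*}
Applied on successive short intervals, the second inequality proves (1).

Take $R=1+2C\|v_0\|_{H^s}+\|\bZ\|$. Then $\Gamma$ is a contraction of the ball of radius $R$ as soon as $|J|$ is small in terms of $R$ alone. Solutions on overlapping intervals agree, and a smooth partition of unity in time shows that their union is again in $X^{s,b}$. So the solution can be continued as long as its $H^s$ norm stays bounded along some sequence of times approaching the endpoint. This proves (2).

A solution on $[0,T]$ is bounded in $H^s$, so finitely many steps of a fixed length cover $[0,T]$. On each of them the fixed point exists for all nearby data and is a Lipschitz function of $(v_0,\bZ)$. This proves (3).
\end{proof}

\section{Existence and uniqueness of the renormalized solution}

We now combine the two preceding sections. Afterwards we turn to intensities that decay too slowly.

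\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1.} If $T<T'$, then $\mathcal N(\bZ^T_\eps,\cdot)$ and $\mathcal N(\bZ^{T'}_\eps,\cdot)$ agree on $(0,T)$. By Corollary \ref{cor}, the same holds almost surely for $\bZ^T$ and $\bZ^{T'}$. Applying Proposition \ref{prop-fix} for $T=1,2,\dots$, we obtain $\tau\in(0,\infty]$ and $v\in C([0,\tau);H^s)$, with the stated blow-up alternative. For every real $T>0$ we have, up to a null set,
\[
\{\tau>T\}=\{(u_0,\bZ^T)\in\mathcal O_T\},
\]
and on this event $v|_{[0,T]}$ is a continuous function of $\bZ^T$. As $\bZ^T$ is $\mathcal F_T$-measurable, $\tau$ is a stopping time and $v$ is adapted. Neither depends on $\rho$. Uniqueness and maximality follow from Proposition \ref{prop-fix}(1) and the blow-up alternative. This proves (1).

\emph{Step 2.} The same construction with $\bZ^T_\eps$ gives a function $v_\eps$. Since $\bZ_\eps^T$ is bounded, \eqref{N} is a pointwise identity. So $\Psi_\eps+v_\eps$ solves \eqref{moll}, is continuous in $H^s$, and is locally in $L^{p-1}_tL^\infty_x$. For two solutions $u,u'$ in that class, the nonlinearities in \eqref{moll} differ by at most $C_\eps(1+|u|+|u'|)^{p-1}|u-u'|$. Gronwall's inequality in $L^2$ shows that $u=u'$. Together with the blow-up alternative, this identifies $\Psi_\eps+v_\eps$ with the maximal solution $u_\eps$.

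Every sequence $\eps\to0$ has a subsequence along which $\bZ^T_\eps\to\bZ^T$ almost surely. Along it, on $\{\tau>T\}$, Proposition \ref{prop-fix}(3) shows that eventually $\tau_\eps>T$ and that $v_\eps\to v$ in $C([0,T];H^s)$. This proves (2).

\emph{Step 3.} The hypothesis of (3) says that $(u_0,0)\in\mathcal O_T$. Hence there is $\delta>0$ such that $\|\bZ^T\|<\delta$ implies $\tau>T$. Take $r=c/\mu(\R)$ in \eqref{mom}, with $c$ so small that the right side is at most $\delta/e$. If $r\ge2$, Chebyshev's inequality gives $\PP(\tau\le T)\le e^{-r}$. If $r<2$, the claim holds trivially with $C=e^2$.
\end{proof}

The last proof is a divergence of variance argument, of the kind used by Oh and Okamoto \cite{OO} for wave and heat equations. It uses the inequality of Carbery and Wright \cite{CW}: a nonzero real polynomial $f$ of degree at most $p$ in jointly Gaussian variables satisfies
\[
\PP\big(|f|\le\delta\|f\|_{L^2(\Omega)}\big)\le Cp\,\delta^{1/p},\qquad\delta>0.
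\]
The constant is absolute, so the inequality extends to $L^2$ limits of such polynomials.

\begin{proof}[Proof of Theorem \ref{div}]
Write $p=2k+1$ and $N=1/\eps$. Constants in this proof may depend on $\phi$. The projection of the random variable in the statement onto the $p$-th chaos is $\int\wick{\Psi_\eps^{k+1}\bar\Psi_\eps^k}\,\phi\dd z$, whatever $Q_\eps$ is. We apply the Carbery--Wright inequality to the real or the imaginary part, whichever has the larger $L^2$ norm. It therefore suffices to show that the variance of this projection tends to infinity.

\emph{Step 1.} For an intensity $\nu$, let $C_\nu(z,z')=\E\Psi_\eps(z)\bar\Psi_\eps(z')$, and put
\[
\mathcal V(\nu)=\iint\phi(z)\bar\phi(z')\,C_\nu(z,z')^{k+1}\,\overline{C_\nu(z,z')}^{\,k}\dd z\dd z'.
\]
The variance in question is $(k+1)!\,k!\,\mathcal V(\jb x^{-\gamma}\dd x)$. With $g_l(z)=1_{r_l<t}\,(S(t-r_l)\rho_\eps)(x-y_l)$ we can write
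\[
\mathcal V(\nu)=\int\Big|\int\phi\,g_1\cdots g_{k+1}\,\bar g_{k+2}\cdots\bar g_p\dd z\Big|^2\prod_{l=1}^p\mathrm dr_l\,\nu(\mathrm dy_l).
\]
So $\mathcal V$ is monotone in $\nu$ and homogeneous of degree $p$. Let $\delta>0$ and $R=N^{1+\delta}$. Then
\[
\mathcal V(\jb x^{-\gamma}\dd x)\gtrsim R^{-p\gamma}\,\mathcal V(1_{[-R,R]}\dd x).
\]
For bounded $t$, integration by parts in the Fourier integral gives $|S(t)\rho_\eps(x)|\le C_lN\jb{x/N}^{-l}$ for every $l$. Hence, on the support of $\phi$, the covariances for $1_{[-R,R]}\dd x$ and for $\mathrm dx$ are both $O(N)$ and differ by $O(N^{-l})$ for every $l$. Consequently $\mathcal V(1_{[-R,R]}\dd x)=\mathcal V(\mathrm dx)+O(1)$.

\emph{Step 2.} For Lebesgue measure,
\[
C_{\mathrm dx}(z,z')=\frac{t\wedge t'}{2\pi}\int|\hat\rho(\xi/N)|^2e^{\ii\xi(x-x')-\ii\xi^2(t-t')}\dd\xi.
\]
Put $\iota_l=(-1)^{l+1}$ and use $(t\wedge t')^p=\int_0^{t\wedge t'}pr^{p-1}\dd r$. This gives
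\[
\mathcal V(\mathrm dx)=\frac1{(2\pi)^p}\int_{\R^p}\Phi\Big(\sum_l\iota_l\xi_l,\sum_l\iota_l\xi_l^2\Big)\prod_l|\hat\rho(\xi_l/N)|^2\dd\xi_1\cdots\mathrm d\xi_p,
\]
where
\[
\Phi(\xi,\omega)=\int_0^\infty pr^{p-1}\Big|\int_{t>r}\phi(z)e^{\ii\xi x-\ii\omega t}\dd z\Big|^2\dd r\ge0.
\]
For small $r$ the inner integral is the Fourier transform of $\phi$, up to a reflection. So $\Phi$ is bounded below by a positive constant on some rectangle $I_1\times I_2$.

Choose $a>0$ such that $|\hat\rho|\ge\frac12$ on $[-3pa,3pa]$. The points $(\xi_3,\dots,\xi_p)\in[-aN,aN]^{p-2}$ with $|\sum_{l\ge3}\iota_l\xi_l|\ge aN/2$ form a set of measure $\gtrsim N^{p-2}$. Fix such a point and let $N$ be large. The condition $\sum\iota_l\xi_l\in I_1$ says that $\xi_1-\xi_2$ lies in a translate of $I_1$, on which $aN/4\le|\xi_1-\xi_2|\le paN$. Given $\xi_1-\xi_2$, the condition $\sum\iota_l\xi_l^2\in I_2$ says that $\xi_1+\xi_2$ lies in an interval of length $\gtrsim1/N$ contained in $[-4paN,4paN]$. All the resulting points satisfy $|\xi_l|\le3paN$. Hence $\mathcal V(\mathrm dx)\gtrsim N^{p-3}$, and by Step 1,
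\[
\mathcal V(\jb x^{-\gamma}\dd x)\gtrsim N^{p-3-p\gamma(1+\delta)}.
\]
Since $p\gamma<p-3$, the exponent is positive for small $\delta$.
\end{proof}

\end{document}
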